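\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Generic asymptotics of the good Boussinesq equation]{Long-time asymptotics of the good Boussinesq equation for generic data: parabolic region and collisionless shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading long-time asymptotics of generic solitonless Schwartz solutions of the good Boussinesq equation in the whole region $|x|=o(t)$. For $x^2\le\frac43t\ln t$, every such solution is asymptotic to the same elementary function, $-\frac1{4t}-\frac{3x^2}{8t^2}$. The Painlev\'e IV transcendents that describe non-generic solutions do not appear. The parabola ends in a train of solitons, whose positions we compute. The train then becomes a collisionless shock, which is an explicit modulated cnoidal wave. The three descriptions leave no gap between the $t$-axis and the known dispersive region.
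\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Boussinesq \cite{B} introduced his equation in 1872 to model long waves travelling in both directions along a channel. We study its linearly well-posed, or ``good'', version $u_{tt}+\frac43(u^2)_{xx}+\frac13u_{xxxx}=0$, written as
\begin{equation}\label{gb}
u_t=w_x,\qquad w_t+\tfrac43(u^2)_x+\tfrac13u_{xxx}=0 .
\end{equation}
This system is an isospectral flow of the non-self-adjoint operator $L=\partial_x^3+2u\partial_x+u_x+w$ \cite{Z}. The spectral theory of the Boussinesq equations was developed by McKean \cite{McK} on the circle and by Deift, Tomei and Trubowitz \cite{DTT} on the line. Deift \cite{D} included their long-time behavior in his list of open problems, noting that it was only partly understood even for generic data.

Charlier and Lenells \cite{CL} represented generic solitonless solutions of \eqref{gb} by a $3\times3$ Riemann--Hilbert (RH) problem with two reflection coefficients $r_1,r_2$. With Wang \cite{CLW}, they found the asymptotics for $x/t$ in compact subsets of $\R\setminus\{0\}$. Wang and Zhu \cite{WZ} then studied the neighborhood of the $t$-axis. They treated Miura transforms of decaying solutions of the modified Boussinesq equation and obtained profiles given by Clarkson--McLeod solutions of Painlev\'e IV. Such data are not generic, because $L\psi=0$ has a bounded solution, and the analysis in \cite{WZ} uses $\sup|r_1|<1$. Generic data have $|r_1(0)|=|r_2(0)|=1$, and for them the region $x/t\to0$ has remained open.

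For the KdV equation, the analogous degeneracy leads to the Hastings--McLeod solution of Painlev\'e II and to an additional region, the collisionless shock. This region was found by Ablowitz and Segur \cite{AS} and analyzed by Deift, Venakides and Zhou \cite{DVZ}. We know of no earlier treatment of such a region for a third-order Lax operator.

Here we describe the entire region $|x|=o(t)$ under the hypotheses of \cite{CLW}. The answer near the axis differs from what either \cite{WZ} or the KdV analogy suggests:
\begin{equation}\label{parabola}
u(x,t)=\Big(-\frac1{4t}-\frac{3x^2}{8t^2}\Big)(1+o(1))\qquad\text{uniformly for }x^2\le\tfrac43\,t\ln t .
\end{equation}
The function $-3x^2/(8t^2)+b/t$ solves the equation for every $b$; compare the similarity reductions in \cite{CK}. The double zero of $1-|r_1|^2$ at the origin selects $b=-\frac14$. It makes the usual conjugating factor behave like a fractional power of $k$, which turns the jumps of the self-similar model into ninth roots of unity. The resulting model is solved by integrals of the type that occur for non-intersecting Bessel paths \cite{KMW}. Outside the range \eqref{parabola} we find a soliton front and then a collisionless shock.

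We use the steepest descent method \cite{DZ} in its $\dbar$ form \cite{MM}, with a $g$-function as in \cite{DVZ} and Airy parametrices as in \cite{DKMVZ}. In the shock region we estimate a scalar function on a torus. For scalar problems on a torus in steepest descent analysis, see \cite{PT}. Our estimates are uniform in both degenerations of the torus, and this is why no transition layer is left out. Soliton trains at the edge of an oscillatory zone go back to Khruslov \cite{Kh}. The moment determinants that locate ours play the role of the orthogonal polynomials in \cite{BL,CG}.

Section~\ref{sec:main} states the results. Section~\ref{sec:direct} reduces the RH problem to a half-plane. Sections~\ref{sec:par}, \ref{sec:shock} and~\ref{sec:front} treat the parabolic region, the shock and the front between them. The Appendix solves the self-similar model problem.

\subsection{Notations}
\begin{itemize}
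\item $\omega=e^{2\pi i/3}$, $\varkappa=e^{8\pi i/9}$, $\sigma_3=\diag(1,-1)$, and $\mathsf e_{ij}$ are the matrix units.
\item $D_j=\{(j-1)\pi/3<\arg k<j\pi/3\}$ and $\Sigma=\R\cup\omega\R\cup\omega^2\R$, oriented away from $0$. The left side of the ray $\omega\R_+$ faces $D_3$, and the right side faces $D_2$.
\item $C,c>0$ are constants independent of $x,t$. We write $f\asymp g$ if $cg\le f\le Cg$.
\item Standard facts about Airy, Bessel and elliptic functions are taken from \cite{DLMF}.
\end{itemize}

\section{Main Results}\label{sec:main}

We first recall the scattering data of \cite{CL}. For real $u_0,w_0\in\mathcal S(\R)$, let $\mathcal L=\diag(\omega k,\omega^2k,k)$,
\[
P=\begin{pmatrix}\omega&\omega^2&1\\ \omega^2k&\omega k&k\\ k^2&k^2&k^2\end{pmatrix},\qquad
\mathsf U=-P^{-1}\big((w_0+u_0')\mathsf e_{31}+2u_0\mathsf e_{32}\big)P,
\]
\[
X(x,k)=I-\int_x^\infty e^{(x-x')\mathcal L}(\mathsf UX)(x',k)e^{-(x-x')\mathcal L}dx',\qquad
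s(k)=I-\int_\R e^{-x\mathcal L}\,\mathsf UX\,e^{x\mathcal L}dx .
\]
Define $s^A$ in the same way with $(\mathcal L,\mathsf U)$ replaced by $(-\mathcal L,-\mathsf U^T)$. The reflection coefficients are $r_1=s_{12}/s_{11}$ for $k>0$ and $r_2=s^A_{12}/s^A_{11}$ for $k<0$. Our hypotheses are those of \cite{CLW}.

\begin{assumption}\label{ass}
The pair $(u,w)$ is a smooth real solution of \eqref{gb} for $t\ge0$, of Schwartz class in $x$ locally uniformly in $t$. Its initial data $(u_0,w_0)$ are
\begin{itemize}
\item solitonless: $s_{11}\ne0$ on $\bar D_1\setminus\{0\}$ and $s^A_{11}\ne0$ on $\bar D_4\setminus\{0\}$;
\item generic: the limits of $k^2s_{11}$ and $k^2s^A_{11}$ at $0$ in these sectors are nonzero.
\end{itemize}
\end{assumption}

We use the following results from \cite[Sections 2 and 4]{CL}. Put $\theta_j=\omega^jkx+\omega^{2j}k^2t$, $\mathcal A=\mathsf e_{13}+\mathsf e_{21}+\mathsf e_{32}$ and $\mathcal B=\mathsf e_{12}+\mathsf e_{21}+\mathsf e_{33}$.

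\begin{proposition}[Charlier--Lenells]\label{CLprop}
Under Assumption~\ref{ass}, $r_1,r_2$ are smooth up to $k=0$ and decay rapidly with all derivatives, and $r_1(0)=\omega$, $r_2(0)=1$. There is a $3\times3$ matrix $M(x,t,k)$, analytic off $\Sigma$ with continuous boundary values on $\Sigma\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item[(a)] $M(k)=\mathcal AM(\omega k)\mathcal A^{-1}=\mathcal B\overline{M(\bar k)}\mathcal B$.
\item[(b)] The matrix $\mathbf M=Me^{\diag(\theta_j)}$ satisfies $\mathbf M_+=\mathbf M_-\mathbf v$. At $k=s>0$ and at $k=e^{i\pi/3}s$, with $r_1=r_1(s)$ and $r_2=r_2(-s)$, the jump is respectively
\[
\mathbf v=\begin{pmatrix}1&-r_1&0\\ \bar r_1&1-|r_1|^2&0\\0&0&1\end{pmatrix},\qquad
\mathbf v=\begin{pmatrix}1&0&0\\0&1-|r_2|^2&-\bar r_2\\0&r_2&1\end{pmatrix}.
\]
\item[(c)] As $k\to0$ in $\bar D_1$, the first two rows of $PM$ are bounded, and their third entries are $O(k)$.
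\item[(d)] $M=I+M^{(1)}/k+M^{(2)}/k^2+O(k^{-3})$ at infinity, locally uniformly in $x$. Here $M^{(1)}$ is diagonal and $u=-\frac32\partial_xM^{(1)}_{33}$. The second row of $P\mathbf M$ is the $x$-derivative of the first.
\end{enumerate}
\end{proposition}

\subsection{Statement of the main theorem}
For $k\ge0$ let $T_+(k)=1-|r_1(k)|^2$ and $T_-(k)=1-|r_2(-k)|^2$. By Lemma~\ref{lem:T} below, $T_\pm(k)=c_\pm k^2+O(k^3)$ with $c_\pm>0$. For $\pm x>0$ and $j=0,1,\dots$, put
\[
k_0=\frac{|x|}{2t},\qquad \tau=tk_0^2,\qquad \nu=-\frac1{2\pi}\ln T_\pm(k_0),\qquad
E_j=\frac{(3j+2)!\;c_\pm\,e^{3\tau}}{2\sqrt{2\pi}\;t\,(18\tau)^{3j+3/2}} .
\]
For $0<h<1$ let $\wp_h$ be the Weierstrass function with invariants
\[
g_2=\tfrac{27}4-6h,\qquad g_3=-h^2+\tfrac92h-\tfrac{27}8 .
\]
Its discriminant is $27h^3(1-h)$, so it has fundamental periods $\Pi_1(h)$ and $i\Pi_2(h)$ with $\Pi_1,\Pi_2>0$. We shall see that $\int_0^1\Pi_1=\frac92$. Hence, if $3\tau>2\pi\nu$, we can define $h\in(0,1)$ and $n>0$ by
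\begin{equation}\label{mod}
\nu=\frac{\tau}{3\pi}\int_h^1\Pi_1(h')\,dh',\qquad n=\frac{\tau}{3\pi}\int_0^h\Pi_2(h')\,dh' .
\end{equation}

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold, and let $C_0$ be a positive integer.
\begin{enumerate}
\item[(i)] \emph{Parabolic region.} As $t\to\infty$, uniformly for $|x|\le C_0\sqrt t$,
\[
u(x,t)=-\frac1{4t}-\frac{3x^2}{8t^2}+O\big(t^{-3/2}\ln t\big).
\]
\item[(ii)] \emph{Transition region and soliton front.} As $t\to\infty$, uniformly for $t\le x^2\le\frac43t(\ln t+C_0\ln\ln t)$,
\[
u(x,t)=-\frac1{4t}-\frac{3x^2}{8t^2}\Big[1-\frac94\sum_{j=0}^{C_0}\sech^2\big(\tfrac12\ln E_j\big)+o(1)\Big].
\]
\item[(iii)] \emph{Collisionless shock.} There is $N_0$ such that, uniformly for $3\tau>2\pi\nu$ and $n,\nu\ge N_0$,
\[
u(x,t)=-\frac{3x^2}{8t^2}\Big[\frac14+\wp_h\Big(\big(n+\tfrac7{18}\big)\Pi_1+\frac{\ln h}{3\pi}\Pi_2+\frac i2\Pi_2\Big)
+O\Big(\sqrt{1-h}\,\Big(\frac1n+\frac1\nu\Big)\Big)\Big].
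\]
\end{enumerate}
\end{theorem}

Parts (i), (iii) and (ii) are proved in Sections~\ref{sec:par}, \ref{sec:shock} and~\ref{sec:front}. Parts (i) and (ii) imply \eqref{parabola}. The $j$-th soliton is centered where $E_j=1$, that is, at
\[
\frac{3x^2}{4t}=\ln t+\big(3j+\tfrac32\big)\ln(6\ln t)-\ln\frac{(3j+2)!\,c_\pm}{2\sqrt{2\pi}}+o(1).
\]
The wave in the bracket in (iii) has amplitude $\asymp\sqrt{1-h}$, so the relative error is $O(1/n+1/\nu)$.

\begin{remark}[The regions cover $|x|=o(t)$]
The parameter $\nu$ is large exactly when $|x|/t$ is small. Suppose also that $3\tau\ge\ln t+C_0\ln\ln t$. For large $t$ we then have $3\tau-2\pi\nu=3\tau-\ln t+\ln\tau+O(1)\ge C_0\ln\tau$. On the other hand,
\[
3\tau-2\pi\nu=\frac{2\tau}3\int_0^h\Pi_1\le C\tau h\ln\frac2h\le C(1+n)\ln\tau .
\]
So $n\ge C_0/C-1$. Thus every sequence with $t\to\infty$ and $x/t\to0$ has a subsequence along which (i) or (ii) applies, or along which $n,\nu\to\infty$. Together with \cite{CLW}, this gives the leading asymptotics throughout $|x|\le Ct$.
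\end{remark}

\section{The Direct Scattering}\label{sec:direct}

\begin{lemma}\label{lem:T}
We have $T_\pm>0$ on $(0,\infty)$ and $T_\pm(k)=c_\pm k^2+O(k^3)$ with $c_\pm>0$. The solution $(u(-x,t),-w(-x,t))$ also satisfies Assumption~\ref{ass}, with $T_+$ and $T_-$ interchanged.
\end{lemma}

\begin{proof}
For compactly supported data, $\det s=1$ and $s^A=(s^{-1})^T$, and both matrices have the symmetries in Proposition~\ref{CLprop}(a). Hence, for $k>0$,
\[
|s_{11}(k)|^2-|s_{12}(k)|^2=s^A_{11}(\omega^2k),\qquad |s^A_{11}(-k)|^2-|s^A_{12}(-k)|^2=s_{11}(-\omega^2k).
\]
Reflection exchanges the Jost solutions at $\pm\infty$ and replaces $s(k)$ by $s(-k)^{-1}$. It therefore replaces $s_{11}(k),s^A_{11}(k)$ by $s^A_{11}(-k),s_{11}(-k)$. All these entries come from Volterra equations with bounded exponential factors, so the identities extend to Schwartz data by approximation.

Thus $T_+(k)=s^A_{11}(\omega^2k)/|s_{11}(k)|^2$. This function has no zero for $k>0$ and tends to $1$ at infinity, so it is positive. By genericity, $T_+/k^2$ has a nonzero limit at $0$. The remaining claims follow in the same way.
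\end{proof}

From now on $x\ge0$ and $T=T_+$.

\subsection{Reduction to a half-plane}
A function $f$ on $D_1\cup D_2\cup D_3$ is always extended by $f(\bar k)=\overline{f(k)}$. Its \emph{components} are $f_j(k)=f(\omega^jk)$, $j=1,2,3$, for $k\in D_1$, with boundary values taken from $D_1$. They determine $f$. After a scaling $k=\varepsilon z$, we regard the components as functions of $\zeta=z^3$ in the closed upper half-plane.

For $l=0,1$ let $\psi^{(l)}=[P\mathbf M]_{l+1,3}$. We write $\psi$ for any real linear combination of these two functions, and $\Psi=(\psi_1,\psi_2,\psi_3)$. We have $P(k)\mathcal A=\omega P(\omega k)$ and $P(k)\mathcal B=\overline{P(\bar k)}$. So Proposition~\ref{CLprop}(a) gives $\psi(\bar k)=\overline{\psi(k)}$ and $[P\mathbf M]_{l+1,j}=\omega^j\psi^{(l)}(\omega^jk)$. Put
\[
R_1=\omega^2r_1(s)\ \text{ at }k=s,\qquad R_2=\omega^2\,\overline{r_2(-s)}\ \text{ at }k=e^{i\pi/3}s,
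\]
so that $R_1(0)=1$ and $R_2(0)=\omega^2$. The jump conditions become $\overline\Psi=\Psi V$ on $\R$, where
\begin{equation}\label{V}
V=\begin{pmatrix}R_1&T&0\\1&-\bar R_1&0\\0&0&1\end{pmatrix}\ (\zeta>0),\qquad
V=\begin{pmatrix}1&0&0\\0&-R_2&1-|R_2|^2\\0&1&\bar R_2\end{pmatrix}\ (\zeta<0).
\end{equation}
Note that $V\overline V=I$. At the origin, $\Psi$ is bounded and $\psi_3=O(z)$. By Proposition~\ref{CLprop}(d),
\begin{equation}\label{rec}
\frac{\psi^{(1)}}{\varepsilon\,\psi^{(0)}}=z-\frac{2u}{3\varepsilon^2z}+O(z^{-2}),\qquad z\to\infty .
\end{equation}
The coefficient of $1/z$ is unchanged if we multiply both functions by a common factor, or add a multiple of $\psi^{(0)}$ to $\psi^{(1)}$. Since $\psi$ is known to exist, we need only a priori estimates.

\subsection{Extensions and the conjugating factor}
Fix a large integer $N$. A smooth function $g$ on a boundary ray of $D_1$ is extended to $\bar D_1$ by
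\[
g(k'+ik'')=\sum_{j\le N}g^{(j)}(k')\frac{(ik'')^j}{j!},
\]
in coordinates rotated so that the ray is $k''=0$. Then
\begin{equation}\label{ext}
|\dbar_kg|\le C|k''|^N .
\end{equation}
We extend $R_1$, $R_2$ and $k^2Q$ in this way, where $Q=\bar R_1/T$. These extensions decay rapidly. Near $0$ we write $R_1=\varrho e^{-2i\varsigma}$ with $\varrho>0$ and $\varsigma$ real, $\varsigma(0)=0$, and we also extend $\varrho$, $\varsigma$ and $T$.

Let $\Delta$ be a positive constant multiple of
\[
\exp\Big(\frac1{2\pi i}\int_0^\infty\ln T(s)\Big[\frac1{s-\omega^2k}-\frac1{s-\omega k}\Big]ds\Big).
\]
It is analytic off $\omega^{\pm1}\R_+$ and real on $\R$, and it has an expansion in powers of $1/k$ at infinity. On $\omega\R_+$ it satisfies $\Delta_{\rm left}=T\Delta_{\rm right}$. The function
\[
\Delta^0(k)=k^{-2/3}\quad(|\arg k|<\tfrac{2\pi}3),\qquad \Delta^0(k)=c_+(-k)^{4/3}\quad(|\arg(-k)|<\tfrac\pi3)
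\]
has the same jump with $c_+s^2$ in place of $T(s)$. The density $\ln(T/c_+s^2)$ is smooth and vanishes at $0$. Near $0$, the function $\ln(\Delta/\Delta^0)$ differs from the two Cauchy integrals of this density over $[0,1]$ by a function with a removable singularity. We can therefore choose the constant multiple so that
\begin{equation}\label{lambda}
\Delta=\Delta^0e^{\lambda},\qquad |\lambda|+|k\lambda'|\le C|k|\ln(1/|k|)\quad\text{for }|k|\le\tfrac12 .
\end{equation}

\subsection{Two tools for the origin}
Let $\chi_\pm$ be smooth functions of $\arg\zeta$ that equal $1$ near $\R_\pm$ and are supported within the angle $\pi/8$ of $\R_\pm$. Suppose that $\overline\Phi=\Phi V$ and $V\overline V=V_0\overline{V_0}=I$, where $V_0$ is constant on each half-line. Put
\begin{equation}\label{K}
\mathcal K=I+\tfrac12\sum_\pm\chi_\pm\big[(V-V_0)\overline{V_0}\big](\pm|\zeta|).
\end{equation}
On $\R$ we have $V\overline{\mathcal K}=\frac12(V+V_0)=\mathcal KV_0$. Hence $\Phi\mathcal K$ satisfies the boundary condition with $V_0$ exactly.

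\begin{lemma}\label{lem:C}
Let $U$ be $\C$ or a closed disc centered at $0$. Let $e$ be a continuous vector function on $U\setminus\{0\}$ with $e(\bar\zeta)=\overline{e(\zeta)}$ and
\[
\|e\|:=\sup\frac{|e|}{1+|\zeta|^{-1/3}}<\infty,\qquad |\dbar e|\le\frac{\epsilon\,|e|}{|\zeta|(1+|\zeta|)^4}.
\]
If $\epsilon$ is small, there is a holomorphic $e^0$, real on $\R$, with $\|e-e^0\|\le C\epsilon\sup|e^0|$. If $U$ is a disc, then $\sup|e^0|\le C\sup_{\partial U}|e|$. If $U=\C$, then $e^0$ is constant and $e=e^0+e^1/\zeta+O(\zeta^{-2})$ with $|e^1|\le C\epsilon|e^0|$.
\end{lemma}

\begin{proof}
Let $g=\frac1\pi\iint_U\frac{\dbar e(s)}{\zeta-s}\,dA(s)$. Since $\iint_\C|s|^{-4/3}|\zeta-s|^{-1}dA=C|\zeta|^{-1/3}$, we have $\|g\|\le C\epsilon\|e\|$. The function $e^0=e-g$ is holomorphic, with a removable singularity at $0$. The claims now follow from the maximum principle, Liouville's theorem and the expansion of $g$ at infinity.
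\end{proof}

\section{The parabolic region}\label{sec:par}

Let $y=x/\sqrt t$ be bounded, $k=z/\sqrt t$ and $\epsilon=t^{-1/2}\ln t$. Let $V_0$ be the matrix \eqref{V} with $R_1=R_2=\varkappa$ and $T=0$. In Lemma~\ref{lem:model} we construct a function $\varphi(y,z)$ with the following property: the matrix $\mathcal P$ with rows $\partial_y^l(\varphi_1,\varphi_2,\varphi_3)$, $l=0,1,2$, satisfies $\overline{\mathcal P}=\mathcal PV_0$. We compare $\Psi$ with $\mathcal P$.

\subsection{The deformation near the origin}
Let $\Phi=\Psi\diag(\Delta^0_j)$. For $\zeta>0$ we have $\Delta^0_1=c_+k^2\overline{\Delta^0_2}$ and $\overline{\Delta^0_2}/\Delta^0_2=\bar\varkappa$. Therefore
\[
\overline{\Phi_1}=\varkappa R_1\Phi_1+c_+k^2\Phi_2,\qquad
\overline{\Phi_2}=\frac{T}{c_+k^2}\Phi_1-\bar\varkappa\bar R_1\Phi_2 .
\]
For $\zeta<0$, the boundary condition for $\Phi$ is \eqref{V} with $R_2$ replaced by $e^{-4\pi i/9}R_2=\varkappa+O(k)$.

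Thus the boundary matrix of $\Phi$ is a smooth function of $|k|$ on each half-line, equal to $V_0$ at $k=0$. For $|z|\le2$, the matrix \eqref{K} satisfies $|\mathcal K-I|+|\zeta\,\dbar\mathcal K|\le Ct^{-1/2}|z|$. The vector $e^{\rm in}=\Phi\mathcal K\mathcal P^{-1}$ is real on $\R$. By \eqref{P0} and $\psi_3=O(z)$, it is $O(z^{-1})$ at $0$. Also by \eqref{P0}, conjugation by $\mathcal P$ costs at most a factor $C/|z|$. Hence
\[
|\dbar e^{\rm in}|\le Ct^{-1/2}|\zeta|^{-1}|e^{\rm in}| .
\]

\subsection{The deformation away from the origin}
For $|z|\ge1$ put $q_+=Q\Delta_1/\Delta_2$, $q_-=R_2\Delta_3/\Delta_2$ and
\[
\mathcal M=I-\chi_+q_+\mathsf e_{21}-\chi_-q_-\mathsf e_{23},\qquad
\mathcal M_0=I-\chi_+\bar\varkappa\,\mathsf e_{21}-\chi_-\varkappa\,\mathsf e_{23},\qquad \hat{\mathcal P}=\mathcal P\mathcal M_0 .
\]
For both $\Psi\diag(\Delta_j)\mathcal M$ and $\hat{\mathcal P}$, complex conjugation interchanges columns $1,2$ when $\zeta>0$ and columns $2,3$ when $\zeta<0$. So $e^{\rm out}=\Psi\diag(\Delta_j)\mathcal M\hat{\mathcal P}^{-1}$ is real on $\R$. It satisfies
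\[
\dbar e^{\rm out}=e^{\rm out}\,\hat{\mathcal P}\,\dbar(\mathcal M-\mathcal M_0)\,\hat{\mathcal P}^{-1}.
\]
By \eqref{lambda}, $|q_+-\bar\varkappa|+|q_--\varkappa|\le C\epsilon|z|$. Let $z''$ be the distance from $z$ to the nearer boundary ray of $D_1$. By \eqref{ext}, $|\dbar q_\pm|\le C(z''/\sqrt t)^N$ on the support of $\chi_\pm$. On these supports, Lemma~\ref{lem:model} shows that $\hat{\mathcal P}\mathsf e_{21}\hat{\mathcal P}^{-1}$ and $\hat{\mathcal P}\mathsf e_{23}\hat{\mathcal P}^{-1}$, respectively, are $O(|z|^2e^{-c|z|z''})$. Moreover $z''\asymp|z|$ where $\dbar\chi_\pm\ne0$. Consequently
\[
|\dbar e^{\rm out}|\le C\epsilon|\zeta|^{-5}|e^{\rm out}| .
\]

\subsection{Long-time asymptotics}
For $1\le|z|\le2$ we have $e^{\rm out}=e^{\rm in}(I+O(\epsilon))$. We join the two vectors by a radial cutoff and reflect across $\R$. The result $e$ satisfies the hypotheses of Lemma~\ref{lem:C} on $\C$, with $C\epsilon$ in place of $\epsilon$.

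Compare the expansions of $\psi\Delta$ and $\varphi$ at infinity. For a suitable multiple $\psi$ of $\psi^{(0)}$ we have $e\to(1,0,0)$, and for a suitable combination of $\psi^{(1)}$ and $\psi^{(0)}$ we have $e\to(0,1,0)$. Let $z\to\infty$ along the imaginary axis. In the two cases $l=0,1$, Lemma~\ref{lem:C} gives
\[
\psi\Delta=\partial_y^l\varphi+z^{-3}\,e^1\cdot(\varphi,\varphi_y,\varphi_{yy})+O(z^{-4}\varphi),\qquad e^1=O(\epsilon).
\]
So the coefficient of $1/z$ in \eqref{rec} differs by $O(\epsilon)$ from that in $\varphi_y/\varphi$. By \eqref{phiinf}, the latter is $y^2/4+1/6$. Thus $-\frac23tu=\frac{y^2}4+\frac16+O(\epsilon)$, which is Theorem~\ref{main}(i). \qed

\section{The collisionless shock region}\label{sec:shock}

Let $k=k_0z$, so that $kx+k^2t=\tau(2z+z^2)$. With $h$ and $n$ from \eqref{mod}, put
\[
m=\sqrt{1-h},\qquad A=a^3=(1-m)^2,\qquad B=b^3=(1+m)^2,\qquad \mathcal N=\min(n,\nu).
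\]
As $h\to1$, $\Pi_1\to2\pi/\sqrt3$ and $\Pi_2$ diverges logarithmically. As $h\to0$, $\Pi_2\to2\pi/3$ and $\Pi_1$ diverges logarithmically. Hence
\[
n\asymp\tau h,\qquad \nu\asymp\tau m^2,\qquad \mathcal N\asymp\tau hm^2,\qquad A\asymp h^2,\qquad k_0^2\asymp e^{-2\pi\nu}.
\]
All constants in this section are independent of $h$.

\subsection{The spectral curve and the $g$-function}
We use the cubic curve
\begin{equation}\label{curve}
Y^3-3\zeta Y=\zeta^2+h\zeta .
\end{equation}
For $\Im\zeta>0$ its three branches are
\[
Y_j=2\sqrt\zeta\,\cos\Big(\vartheta-\frac{2\pi j}3\Big),\qquad
\vartheta=\frac13\arccos\frac{\zeta+h}{2\sqrt\zeta},\qquad 0<\Re\vartheta<\frac\pi6 .
\]
On the intervals $\R_-$, $(0,A)$, $(A,B)$ and $(B,\infty)$, the value of $\vartheta$ lies in $\frac\pi6+i\R$, $i\R_+$, $(0,\frac\pi6)$ and $-i\R_+$, respectively. So the $Y_j$ are the components of a function $Y(z)$ that is holomorphic in
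\[
\mathcal D=\{\Im z>0\}\setminus\omega[a,b]
\]
and real on $\partial\mathcal D$. At infinity, $Y=z^2+z+O(1/z)$. The differences of the branches are
\begin{equation}\label{diff}
Y_1-Y_2=2\sqrt{3\zeta}\,\sin\vartheta,\quad Y_3-Y_2=2\sqrt{3\zeta}\,\sin(\tfrac\pi3+\vartheta),\quad Y_3-Y_1=2\sqrt{3\zeta}\,\sin(\tfrac\pi3-\vartheta).
\end{equation}
We have $e^{|\Im\vartheta|}\asymp\Theta:=(1+|\zeta|+h^2/|\zeta|)^{1/6}$ and $4\zeta\sin^23\vartheta=-(\zeta-A)(\zeta-B)$. Therefore
\begin{equation}\label{size}
|Y_3-Y_1|\asymp|Y_3-Y_2|\asymp|\zeta|^{1/2}\Theta,\qquad |Y_1-Y_2|\asymp|(\zeta-A)(\zeta-B)|^{1/2}\Theta^{-2}.
\end{equation}

Let
\[
dv=\frac{d\zeta}{3Y^2-3\zeta}=\frac{dY}{2\zeta+3Y+h},\qquad v=0\ \text{at}\ z=\infty .
\]
On the $j$-th branch, $d\zeta/dv=\prod_{i\ne j}(Y_j-Y_i)$. Since $(2\zeta+3Y+h)^2=4Y^3+(3Y+h)^2$, we have $Y=\wp_h(v)-\frac34$. The map $z\mapsto(z^3,Y(z))$ identifies $\mathcal D$ with one of the two halves into which the real ovals divide \eqref{curve}. Thus $v$ maps $\mathcal D$ conformally onto the cylinder $\{0<\Im v<\Pi_2/2\}/\Pi_1\mathbb Z$. The real axis goes to $\Im v=0$, and the slit $\omega[a,b]$ goes to $\Im v=\Pi_2/2$. Expanding $dv$ at infinity gives
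\begin{equation}\label{zv}
z=-\frac1v-\frac12+\frac v4+O(v^2).
\end{equation}

On $\mathcal D$ cut along $\Gamma=\omega[b,\infty)$, define $\Omega=2\tau\int_0^zY\,dz/z$. This function is real on $\R$, and
\begin{equation}\label{periods}
\Omega_{\rm left}-\Omega_{\rm right}=2\pi\nu\ \text{ on }\Gamma,\qquad \Im\Omega=\pi n\ \text{ on the slit}.
\end{equation}
Indeed, the two left-hand sides are $\frac{2\tau}3\int_A^B(Y_1-Y_2)\frac{d\zeta}\zeta$ and $\frac{2\tau}3\int_0^A\Im Y_1\frac{d\zeta}\zeta$. They vanish at $h=1$ and $h=0$, respectively. Since $\partial_hY\,d\zeta/\zeta=dv$, their $h$-derivatives are $-\frac{2\tau}3\Pi_1$ and $\frac\tau3\Pi_2$. Now \eqref{periods} follows from \eqref{mod}. At $h=0$ the first expression equals $3\tau$ by \eqref{sigma} below, which gives $\int_0^1\Pi_1=\frac92$.

\begin{lemma}\label{lem:d}
There is a holomorphic function $d$ on $\mathcal D\setminus\Gamma$, real on $\R$, with $|d|\le C\ln(2+|z|)$, such that $G=\Omega+d$ satisfies $e^{G_{\rm right}-G_{\rm left}}=T(|k|)$ on $\Gamma$. At infinity, $G-\tau(2z+z^2)$ has an asymptotic expansion in nonnegative powers of $1/z$. On the slit, $\Im d$ is a constant $\beta_*$, and
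\begin{equation}\label{beta}
\Pi_1\beta_*=\frac{2\pi}9\Pi_1+\frac{\ln h}3\Pi_2+O\Big(k_0\ln\frac1{k_0}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(s)=\ln(T(k_0)/T(k_0s))$, so that $f(1)=0$ and $|f'(s)|\le C/s$. Put $\tilde d=f(|z|)$ on $D_3\cap\{|z|\ge1\}$ and $\tilde d=0$ elsewhere. Since $a<1<b$, this real function is continuous in $\mathcal D\setminus\Gamma$ and has the jump $f$ across $\Gamma$.

Let $g$ be its pointwise derivative $\dbar_v\tilde d$, reflected to the cylinder $|\Im v|<\Pi_2/2$. Near $v=0$ we have $|g|\le C/|v|$. Away from $v=0$, \eqref{size} gives $|g|\le C$ and $\iint|g|\,dA_v\le C\iint|dv/dz|\,dA_z\le C$, where the last integral is over $1\le|z|\le C$.

Let $\mathcal Z$ be the logarithmic derivative of the odd theta function, normalized to have period $\Pi_1$. Then $\mathcal Z(v+i\Pi_2)=\mathcal Z(v)-2\pi i/\Pi_1$. For $|\Im v|\le\Pi_2$ we have $|\mathcal Z(v)|\le C(1+1/\|v\|)$, where $\|v\|$ is the distance to the period lattice. This follows from the product formula if $h\ge\frac12$, and from the product formula after Jacobi's imaginary transformation if $h\le\frac12$.

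Set $d=\tilde d-\frac1\pi\iint\mathcal Z(v-v')g(v')\,dA(v')$. This function has the stated jump and bound. It is real on $\R$, and its imaginary part is constant on the slit. For fixed $x,t$, the function $g$ vanishes to infinite order at $v=0$, and $f(\infty)=-2\pi\nu$. This gives the expansion of $G$.

Cauchy's theorem for $d\,dv$ on $\mathcal D\setminus\Gamma$ gives $\Pi_1\beta_*=\Im\int_\Gamma f\,dv$. For $s\ge1$ we have $|f(s)+2\ln s|\le C\min\{k_0(s-1),\ln(2+k_0s)\}$. So \eqref{size} gives
\[
\Pi_1\beta_*=2\mathcal I+O(k_0\ln(1/k_0)),\qquad \mathcal I=-\int_\Gamma\ln|z|\,\Im dv .
\]
To compute $\mathcal I$, take the imaginary part of $\oint_{\partial D_3}\ln(z/\omega)\,dv=0$. The slit contributes nothing, so
\[
\frac\pi3\int_{-\infty}^0dv+\int_0^{\omega a}\ln|z|\,\Im dv-\mathcal I=0 .
\]
The function $\zeta$ has a triple zero at $z=0$ and a triple pole at infinity. By Abel's theorem the first integral is a multiple of $\Pi_1/3$. It equals $\frac23\Pi_1$, by continuity from $h=1$, where $dv=dz/(z^2+z+1)$. The substitution $\zeta\mapsto h^2/\zeta$ exchanges $(0,A)$ with $(B,\infty)$ and conjugates $\vartheta$. By \eqref{diff} it preserves $|\Im dv|$. Hence the second integral is $\frac23\ln h\cdot\frac12\Pi_2-\mathcal I$, and \eqref{beta} follows.
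\end{proof}

\subsection{The deformation}\label{sec:def}
Let $\ell(\zeta)=\dist(\zeta,\{0,A,B\})$, and fix a small $\delta>0$. The \emph{lenses} are the four components of $\{0\le\Im\zeta<\delta\ell\}$. Let $U_0,U_A,U_B$ be the upper half-discs centered at $0,A,B$, with radii $\delta A$, $\delta Am$, $\delta m$.

We replace $\Psi$ by a vector $\hat\Psi=\Psi\mathcal M$ with the following boundary behavior:
\begin{equation}\label{bc}
\begin{gathered}
\hat\psi_1\in\R,\ \ \overline{\hat\psi_2}=\hat\psi_3\ \text{ on }\R_-;\qquad \hat\psi_3\in\R\ \text{ on }\R_+;\\
\overline{\hat\psi_2}=\hat\psi_1\ \text{ on }(0,A);\qquad \hat\psi_1,\,i\hat\psi_2\in\R\ \text{ on }(A,B);\qquad \overline{\hat\psi_2}=T\hat\psi_1\ \text{ on }(B,\infty).
\end{gathered}
\end{equation}
For bounded $z$, define
\[
p=\tfrac12\big[(1+\varrho)e^{-i\varsigma}\psi_1+e^{i\varsigma}\psi_2\big],\qquad
q=\tfrac1{2i}\big[e^{i\varsigma}\psi_2-(1-\varrho)e^{-i\varsigma}\psi_1\big].
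\]
By \eqref{V}, both are real for $\zeta>0$. Let $R_3$ interpolate linearly in $\arg\zeta$ between $-R_1R_2-\bar R_2$ on $\R_+$ and $\bar R_1$ on $\R_-$. Both expressions equal $1$ at the origin, so $R_3$ is Lipschitz in $k$. Finally, let
\[
\mathbf B(\xi)=\begin{pmatrix}\Bi(\xi)&\Ai(\xi)\\ \Bi'(\xi)&\Ai'(\xi)\end{pmatrix}^{-1}
\frac{\xi^{-\sigma_3/4}}{\sqrt\pi}\begin{pmatrix}1&1/2\\1&-1/2\end{pmatrix}e^{\frac23\xi^{3/2}\sigma_3}.
\]
The local definitions of $\hat\Psi$ are as follows. Components that are not listed are unchanged.
\[
\begin{array}{ll}
\text{lens over }\R_-:&\hat\psi_3=\psi_3-R_2\psi_2;\\[1pt]
\text{lens over }(0,A):&\hat\psi_2=\psi_2+R_1\psi_1;\\[1pt]
\text{lens over }(A,B):&\hat\psi_1=p,\quad \hat\psi_2=2iq;\\[1pt]
\text{lens over }(B,\infty):&\hat\psi_1=\psi_1-Q\psi_2;\\[1pt]
U_0:&\hat\psi_2=\psi_2+R_1\psi_1,\quad \hat\psi_3=\psi_3-R_2\psi_2+R_3\psi_1;\\[1pt]
U_A:&(\hat\psi_1,\frac1{2i}\hat\psi_2)=(p,q)\,\mathbf B(\xi),\quad \frac43\xi^{3/2}=\int_A^\zeta d(\Omega_1-\Omega_2);\\[2pt]
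U_B:&(\frac1{2i}\hat\psi_2,-\frac T4\hat\psi_1)=(q,-\frac T4p)\,\mathbf B(\xi),\quad \frac43\xi^{3/2}=\int_\zeta^Bd(\Omega_1-\Omega_2).
\end{array}
\]
The coordinate $\xi$ is positive on $(A,B)$. It lies in the upper half-plane on $U_A$ and in the lower half-plane on $U_B$. The matrix $\mathbf B$ is real for $\xi>0$. For $\arg\xi=\pm\pi$, the conjugate of its first column is $\pm2i$ times its second column. With \eqref{V}, this shows that each local definition satisfies \eqref{bc} where it meets $\R$. In $U_0$ one uses that $\hat\psi_3=\psi_3-2\Re(\bar R_2\psi_1)$ on $\R_+$.

We join these definitions with $\hat\Psi=\Psi$ by a real partition of unity whose gradients are $O(1/\ell)$. The choice $\hat\Psi=\Psi$ is used only where $\Im\zeta>\delta\ell/2$. Within half the radius of each half-disc, only its own definition is used. The conditions \eqref{bc} are real-linear, so they are preserved.

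Define
\[
F=\hat\psi\,e^{-G}\sqrt{dz/dv}.
\]
By \eqref{bc} and Lemma~\ref{lem:d}, $F$ is continuous in the strip $0<\Im v<\Pi_2/2$ and real on $\Im v=0$. It is bounded at the tips of the slit, where $\sqrt{dz/dv}$ cancels the singularity $\xi^{-1/4}$ of $\mathbf B$. The square root has simple poles at $\Pi_1\mathbb Z$, so it is antiperiodic. We have $dz/dv\in-\omega\R_+$ on the left side of the slit and $dz/dv\in\omega\R_+$ on the right side. Hence $F\in e^{i\phi}\R$ on the whole line $\Im v=\Pi_2/2$, where
\begin{equation}\label{phi}
\phi=\frac{5\pi}6-\pi n-\beta_* .
\end{equation}
By reflection, $F$ extends to the plane and satisfies
\begin{equation}\label{mult}
F(v+\Pi_1)=-F(v),\qquad F(v+i\Pi_2)=e^{2i\phi}F(v).
\end{equation}

Define a weight $\varpi>0$ on $\mathcal D$ by $\varpi^2=\min(1,m+|z-\omega|)$.

\begin{lemma}\label{lem:err}
If $\mathcal N$ is large, then
\[
|\dbar_vF(z)|\le\mathcal E(z)\,\varpi(z)\max_{z'}\frac{|F(z')|}{\varpi(z')},
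\]
where $z'\in\mathcal D$ runs over the points with $z'^3\in\{z^3,\bar z^3\}$. The function $\mathcal E$ satisfies
\begin{equation}\label{E}
\sup\mathcal E+\iint\mathcal E\,dA_v\le\frac C{\mathcal N},\qquad
\iint\mathcal E\varpi^2dA_v\le\frac{Cm}{\mathcal N},\qquad
\mathcal E\le\frac C{\tau|z|^{10}}\ \text{ for }|z|\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
For a matrix $Z$, let $Z^G$ have the entries $Z_{ij}e^{G_i-G_j}$. The row vector $\mathbf f=(\hat\psi_je^{-G_j})_j$ satisfies
\[
\dbar\mathbf f=\mathbf f\,W,\qquad W=(\mathcal M^G)^{-1}(\dbar\mathcal M)^G .
\]
Wherever $\mathcal M$ couples two branches, both $|d\zeta/dv|$ and $\varpi$ are comparable on those branches, by \eqref{size}. So we may take $\mathcal E=C|W||d\zeta/dv|$ on the branches involved, and $\mathcal E=0$ on the others.

\emph{The lenses outside the half-discs.} Let $\mu=\ell\,|\Omega_i'-\Omega_j'|$ for the two branches involved, where the prime is $d/d\zeta$. By \eqref{size},
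\begin{equation}\label{mu}
\ell\asymp|\zeta|\varpi^2,\qquad |d\zeta/dv|\asymp\ell\,(1+|z|),\qquad \mu\asymp\tau|\zeta|^{1/2}(1+|\zeta|)^{1/6}\varpi^4\ge c\mathcal N .
\end{equation}
The function $\Omega_i'-\Omega_j'$ continues across the real interval by reflection. Its modulus varies by a bounded factor on discs of radius $\ell/2$ centered on that interval. Its argument therefore varies by $O(\delta)$ along vertical segments in the lens. The signs in \eqref{diff} now show that
\[
\Re(\Omega_3-\Omega_2),\qquad \Re(\Omega_2-\Omega_1),\qquad \Re(\Omega_1-\Omega_2)-2\pi\nu
\]
are at least $c\mu\Im\zeta/\ell$ in the lenses over $\R_-$, $(0,A)$ and $(B,\infty)$, respectively. We use \eqref{ext}, Lemma~\ref{lem:d}, and the bound $|Q|\le Ce^{2\pi\nu}$ for $|z|\ge1$. They give
\[
\ell|W|\le C(1+|z|)^C\big[e^{-c\mu}+(1+|z|)^N\mu^{-N}\big].
\]
Since $\mu\ge c(1+|z|)^2$, we get $\mathcal E\le C\mu^{-10}$ if $N$ is large enough.

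In the lens over $(A,B)$ we have $c\mu\le\Re(\Omega_1-\Omega_2)\le2\pi\nu-c\mu$. Also $1-\varrho=O(k^2)$ and $\varsigma=O(k)$. Hence $\mathcal E\le C(\mu^{-10}+k_0|z|)$ there.

\emph{The half-disc $U_0$.} Here $\Omega$ is analytic in $z$, with $\Omega=2\tau h^{1/3}z(1+O(z/a))$, and $|dz/dv|\asymp a$. So $\Re(\Omega_2-\Omega_1)$ and $\Re(\Omega_3-\Omega_2)$ are comparable to $n/a$ times the distances from $z\in D_1$ to $\R_+$ and to $e^{i\pi/3}\R_+$, respectively. The cutoffs and the extensions of $R_1,R_2$ contribute $O(n^{-10})$ to $\mathcal E$. The function $R_3$ contributes $O(k_0e^{-cn|z|/a})$. In particular, the integral of $\mathcal E$ over this set is $O(n^{-2})$.

\emph{The half-discs $U_A$ and $U_B$.} By \eqref{size}, these have bounded area in $v$, and $\xi$ is conformal on them with bounded distortion. On the overlaps $|\xi|^{3/2}\ge c\mathcal N$. Throughout, $|\xi|^{3/2}\le C\delta^{3/2}\nu$, so $|e^{\pm\frac43\xi^{3/2}}|\le k_0^{-1/2}$ for small $\delta$.

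For $\pm\Im\xi\ge0$ write
\[
\mathbf B=\begin{pmatrix}1&0\\ \mp i&1\end{pmatrix}e^{-\frac23\xi^{3/2}\sigma_3}\,\mathbf B_\pm\,e^{\frac23\xi^{3/2}\sigma_3}.
\]
The Airy asymptotics show that $\det\mathbf B_\pm=1$ and $\mathbf B_\pm=O(1+|\xi|^{-1/4})$. As $\xi\to\infty$, they give $\mathbf B_\pm=I+O(\xi^{-3/2})$ outside a sector about $\R_-$, and $\mathbf B_\pm=I\pm\frac1{2i}e^{\frac43\xi^{3/2}}\mathsf e_{12}+O(\xi^{-3/2})$ inside that sector. Moreover,
\[
p-iq=e^{-i\varsigma}\psi_1,\qquad 2iq+\tfrac T2p=(1+O(k_0))\psi_2+O(k_0^4)\psi_1 .
\]
Substituting these relations, we see that the competing matrices $\mathcal M^G$ differ by $O(k_0+1/\mathcal N)$ on all overlaps. The extensions of $\varrho,\varsigma,T$ contribute $O(k_0(1+|\xi|^{-1/2}))$ to $W$ in the variable $z$. The singular factor is cancelled by $dz/dv$. Since $k_0\le C/\nu$, we obtain $\mathcal E\le C/\mathcal N$.

\emph{Summation.} The pointwise bounds in \eqref{E} follow from the above. Outside the half-discs, $dA_v\le C\,dA_\zeta/\ell^2$. If $h\le\frac12$, then $\varpi\asymp m\asymp1$, and \eqref{mu} bounds the integral of $\mu^{-10}$ by
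\[
C\int_{cA}^\infty(\tau\sqrt r)^{-10}\frac{dr}r\le Cn^{-10}.
\]
If $h\ge\frac12$, the integral of $\mu^{-10}\varpi^{2j}$, for $j=0,1$, is at most
\[
C\tau^{-10}+C\int_{cm}^1(\tau r^2)^{-10}r^j\frac{dr}r\le Cm^j\nu^{-10}.
\]
The term $k_0|z|$ has integral $O(k_0)$. Finally, $\varpi^2\le Cm$ over $U_A$, $U_B$ and the lens between them, and $n^{-2}\le Cm/\mathcal N$. This proves \eqref{E}.
\end{proof}

\subsection{The $\dbar$ problem on the torus}
Let $S$ be the meromorphic function with the multipliers \eqref{mult} whose only poles are simple poles at the lattice points, with residue $1$ at $0$. It is a quotient of two theta functions. Modulo periods, its only zero is
\begin{equation}\label{gamma}
\gamma=\frac\phi\pi\Pi_1+\frac i2\Pi_2 .
\end{equation}
We extend $\varpi$ and $\mathcal E$ to the torus by reflection.

\begin{lemma}\label{lem:S}
Uniformly in $h$ and $\phi$,
\[
|S(v-v')|\le C\Big(1+\frac1{\|v-v'\|}\Big)\min\Big\{\frac{\varpi(v)}{\varpi(v')},\frac{\varpi(v')}{\varpi(v)}\Big\}.
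\]
\end{lemma}

\begin{proof}
First let $h\le\frac12$, so that $\varpi\asymp1$. By continuity we may assume that $e^{2i\phi}=-e^{i\pi s}$ with $-1<s<1$. Then
\[
S(v)=\frac\pi{\Pi_2}\sum_{j\in\mathbb Z}(-1)^j\frac{e^{\pi s(v+j\Pi_1)/\Pi_2}}{\sinh(\pi(v+j\Pi_1)/\Pi_2)} .
\]
For $|\Re v|\le\Pi_1/2$, each tail is a geometric series with bounded first term and negative ratio, up to uniformly summable terms. So both tails are uniformly bounded.

Now let $h\ge\frac12$. The series
\[
S(v)=\frac\pi{\Pi_1}\sum_{j\in\mathbb Z}\frac{e^{-2ij\phi}}{\sin(\pi(v+ij\Pi_2)/\Pi_1)}
\]
gives the claim with $e^{-\pi|\Im v|/\Pi_1}$ in place of $\varpi$, for $|\Im v|\le\Pi_2/2$. It remains to compare the two weights. Let $g(z)=\int\ln|z-s|\,d\mu_0(s)$, where $\mu_0$ is the equilibrium measure of the slit. Then $e^{g(z)-g(\bar z)}\asymp\varpi^2$ on $\mathcal D$. The bounded harmonic function $g(z)-g(\bar z)+2\pi\Im v/\Pi_1$ vanishes on $\R$ and has zero flux around the slit. Hence it has mean zero on $\Im v=\Pi_2/2$. Its oscillation on the slit is $O(1)$, so it is $O(1)$ everywhere.
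\end{proof}

Let $F_0$ correspond to a multiple of $\psi^{(0)}$, and $F_1$ to a combination of $\psi^{(1)}$ and $\psi^{(0)}$. By the expansions at infinity, we can choose them so that $f_0=F_0-S$ and $f_1=F_1-S'$ are bounded at $v=0$. No nonzero entire function has the multipliers \eqref{mult}. Therefore
\[
f_l(v)=\frac1\pi\iint S(v-v')\,\dbar F_l(v')\,dA(v'),
\]
where the integral is over the torus.

Put $\|f_l\|_*=\sup|f_l|/\varpi$, which is finite. Lemma~\ref{lem:S} and Cauchy's estimate give $|S|+|S'|\le C\varpi(1+\|v\|^{-2})$. Lemmas~\ref{lem:err} and~\ref{lem:S} then give $\|f_l\|_*\le C\mathcal N^{-1}(1+\|f_l\|_*)$. So $\|f_l\|_*\le1$ when $\mathcal N$ is large.

Since $\mathcal E=O(|v|^{10})$ at $v=0$, we may expand the kernel there. We obtain $f_l=f_{l0}+f_{l1}v+O(v^2)$, with
\begin{equation}\label{coef}
|f_{l0}|+|f_{l1}|\le C\iint\mathcal E\varpi^2\big(1+\|v\|^{-4}\big)dA_v\le C\Big(\frac m{\mathcal N}+\frac1\tau\Big)\le\frac{Cm}{\mathcal N}.
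\end{equation}

\subsection{Long-time asymptotics}
Since $(S'/S)'=\wp_h(v)-\wp_h(v-\gamma)$, we have $S'/S=-1/v+{\rm const}-\wp_h(\gamma)v+O(v^2)$. The first Laurent coefficients of $S$ at $0$ are bounded, by Lemma~\ref{lem:S}. So \eqref{coef} and \eqref{zv} give
\[
\frac{F_1}{F_0}=z+{\rm const}+\frac1z\Big[\frac14+\wp_h(\gamma)+O\Big(\frac m{\mathcal N}\Big)\Big]+O(z^{-2}).
\]
By \eqref{rec}, $u$ is $-\frac32k_0^2$ times the bracket. By \eqref{beta}, \eqref{phi} and \eqref{gamma}, modulo periods,
\[
-\gamma=\big(n+\tfrac7{18}\big)\Pi_1+\frac{\ln h}{3\pi}\Pi_2+\frac i2\Pi_2+O\Big(k_0\ln\frac1{k_0}\Big),
\]
where the error is real. On $\Im v=\Pi_2/2$ we have $|\wp_h'|=|2\zeta+3Y+h|\le Cm$. Since $k_0\ln(1/k_0)\le C/\nu$, this proves Theorem~\ref{main}(iii). \qed

\section{The transition from the parabola to the shock}\label{sec:front}

It suffices to show that every sequence in the region of Theorem~\ref{main}(ii), with $t\to\infty$, has a subsequence along which the formula holds. If $\tau$ stays bounded, then every $E_j\to0$ and part (i) applies. So assume that $\tau\to\infty$. Put $\Lambda=c_+k_0^2e^{3\tau}$. In our region,
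\begin{equation}\label{Lam}
\Lambda\le C\tau^{C_0+1},\qquad k_0=O(e^{-4\tau/3}),\qquad E_j=\frac{9\,(3j+2)!\,\Lambda}{\sqrt{2\pi}\,(18\tau)^{3j+5/2}} .
\end{equation}
Let $J\le C_0$ be the least index with $E_J\le\tau^{3/2}$. Passing to a subsequence, we may assume that $J$ is fixed and that $E_J\to E\in[0,\infty]$. Then $E_j\to\infty$ for $j<J$ and $E_j\to0$ for $j>J$. If $J\ge1$, we also have $E_J\ge c\tau^{-3/2}$. We must prove that
\begin{equation}\label{goal}
-\frac{2u}{3k_0^2}\to1-\frac{9E}{(1+E)^2}.
\end{equation}

\subsection{The deformation}
Take $h=0$, so that $A=0$ and $B=4$. The map $z=(\sigma-1)^{2/3}(\sigma+2)^{1/3}$ sends the upper half $\sigma$-plane conformally onto $\mathcal D$, and $\sigma=z+1/z+O(z^{-2})$. The intervals $(-2,-1)$ and $(-1,1)$ go to the left and right sides of the slit. We have
\begin{equation}\label{sigma}
Y=(\sigma-1)(\sigma+2),\qquad 2\tau Y\,dz/z=d\Omega\quad\text{with}\quad\Omega=\tau(\sigma-1)(\sigma+3).
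\end{equation}
In this section we use this primitive $\Omega$, which has no jump across $\Gamma$.

Let $\lambda^\sharp=\lambda-i\chi\Im\lambda$, with $\lambda$ from \eqref{lambda}. Here $\chi$ is a radial cutoff equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$. Define
\[
e^G=k_0^{-2/3}\,\frac{(\sigma+2)^{4/9}(\sigma-1)^{1/18}}{(\sigma+1)^{1/2}}\,\frac{e^{\Omega-\lambda^\sharp}}{\Delta^0}
=e^{\Omega-\lambda^\sharp}
\begin{cases}
(\sigma-1)^{\frac12}(\sigma+2)^{\frac23}(\sigma+1)^{-\frac12},&z\in D_1\cup D_2,\\[2pt]
(c_+k_0^2)^{-1}(1-\sigma)^{-\frac56}(-1-\sigma)^{-\frac12},&z\in D_3 .
\end{cases}
\]
This function has the same jump on $\Gamma$ as in Lemma~\ref{lem:d}, and the same type of expansion at infinity. It is real on $\R$ and on the left side of the slit, and imaginary on the right side.

For $|\zeta|\ge\delta$, define $\hat\psi$ as in Section~\ref{sec:def}, using $U_B$ and the three remaining lenses. Put $F=\hat\psi e^{-G}$. Then $F$ is real for real $\sigma$ and bounded at $\sigma=-1$, and we extend it by reflection. We normalize $\psi$ so that
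\begin{equation}\label{norm}
\sup_{|\zeta|\ge\delta}\frac{|F|}{1+|\sigma|}=1 .
\end{equation}
The estimates of Lemma~\ref{lem:err} apply with $\mu\ge c\tau$, subject to two changes. In the lens over $(\delta,B)$ and outside $U_B$, we now have $|e^{G_2-G_1}|\le C\Lambda e^{-c\tau}$ and $|Te^{G_1-G_2}|\le Ce^{-c\tau}$. There is also the new term $\dbar\lambda^\sharp=O(k_0\ln(1/k_0))$, supported in $|z|\le3$. All of these are exponentially small by \eqref{Lam}. Thus
\begin{equation}\label{dbarF}
|\dbar_\sigma F|\le C\tau^{-1}(1+|\sigma|)^{-9},\qquad|\zeta|\ge\delta .
\end{equation}

\subsection{Analysis at the origin}
The point $\zeta=0$ corresponds to $\sigma=-2$ on branch $1$, and to $\sigma=1$ on branches $2$ and $3$. Near $\sigma=-2$ we use the coordinate $\zeta\sim9(\sigma+2)$. Put
\[
Z=\tfrac12(\Omega_3-\Omega_2),\qquad \eta=\frac Z{4\tau}=\sqrt{\zeta/3}\,(1+O(\zeta)).
\]
Near $\sigma=1$ we use the coordinate $\tilde\eta\sim1-\sigma$, which equals $\eta$ on branch $2$ and $-\eta$ on branch $3$. Let $\epsilon_j=\frac13$ for even $j$ and $\epsilon_j=\frac23$ for odd $j$. Define
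\[
\mathfrak m_{ij}=\int_0^\infty Z^{2i+j+2}K_{\epsilon_j}(Z)\,dZ,
\]
where $K_\epsilon$ is the modified Bessel function.

\begin{lemma}\label{lem:or}
There are holomorphic functions $g_1,g_2$, independent of $x,t$, with $g_1(1)=g_2(-2)=1$, such that for $\delta\le|\zeta|\le2\delta$
\[
F=g_1\sum_{j\ge0}\beta_j\tilde\eta^{\,j}+O(\tau^{-1})\ \text{ near }\sigma=1,\qquad
F=g_2\Big(H+\sum_{i=0}^{C_0}\frac{\alpha_i}{\zeta^{i+1}}\Big)+O(\tau^{-1})\ \text{ near }\sigma=-2 .
\]
Here $H$ is holomorphic for $|\zeta|\le2\delta$, the power series is uniformly bounded for $|\zeta|\le4\delta$, and
\begin{equation}\label{moments}
\alpha_i=-\frac{3^{i+5/2}\Lambda}{\pi^{3/2}(4\tau)^{2i+5/2}}\Big[\sum_{j=0}^J(\mathfrak m_{ij}+o(1))\frac{\beta_j}{(4\tau)^j}+O(\tau^{-J-1})\Big].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: freezing the coefficients.} Let $\Phi=(\Lambda\psi_1,\psi_2,\psi_3)$. On $\R_+$, the upper block of its boundary matrix is $\big(\begin{smallmatrix}R_1&T/\Lambda\\ \Lambda&-\bar R_1\end{smallmatrix}\big)$, where $T/\Lambda=O(e^{-3\tau}z^2)$. Let $V_0$ consist of the two limits of the boundary matrix at $\zeta=0$. A matrix solution of $\overline{\mathcal Q}=\mathcal QV_0$ is
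\[
\mathcal Q=\begin{pmatrix}1&0&0\\ \Lambda\omega z&(\omega^2-\omega)z&0\\ \Lambda\omega^2z^2&(\omega-\omega^2)z^2&3z^2\end{pmatrix}.
\]
It equals $\diag(1,z,z^2)$ multiplied on the left by a matrix that is $O(1+\Lambda)$ together with its inverse.

The matrix $\mathcal K$ in \eqref{K} couples only adjacent components. So conjugating $\mathcal K^{-1}\dbar\mathcal K$ by $\mathcal Q$ costs at most a factor $C(1+\Lambda)^2/|z|$. By \eqref{Lam}, the vector $e=\Phi\mathcal K\mathcal Q^{-1}$ satisfies Lemma~\ref{lem:C} on $|\zeta|\le4\delta$ with $\epsilon=O(e^{-\tau})$. On the boundary circle, \eqref{norm} gives $|\Phi|\le Ce^{C\sqrt\delta\,\tau}$.

Define $\Psi^0$ by $(\Lambda\psi^0_1,\psi^0_2,\psi^0_3)=e^0\mathcal Q$. If $\delta$ is small, then $(\psi_j-\psi_j^0)e^{-G_j}=O(e^{-\tau/2})$ for $\delta\le|\zeta|\le4\delta$. The holomorphic vector $\Psi^0$ satisfies \eqref{V} with $R_1=1$, $R_2=\omega^2$ and $T=0$. Its components are $O(1)$, $O(z)$ and $O(z^2)$ at the origin.

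\emph{Step 2: branches $2$ and $3$.} The identity $K_\epsilon(e^{-i\pi}Z)=e^{i\pi\epsilon}K_\epsilon(Z)+i\pi I_\epsilon(Z)$ shows that the rows
\[
Z(-iK_{1/3},\,\pi I_{1/3}),\qquad Z^2(-iK_{2/3},\,-\pi I_{-2/3})
\]
satisfy the same boundary conditions as $(\psi^0_2,\psi^0_3)$. They are $(O(z),O(z^2))$ at the origin, and their determinant is $i\pi Z^2$. By Cramer's rule and reflection, there are holomorphic functions $b_0(\zeta),b_1(\zeta)$, real on $\R$, such that
\[
(\psi^0_2,\psi^0_3)=3^{2/3}\sqrt{\eta Z/\pi}\;e^{(\Omega_2+\Omega_3)/2}\big[b_0(-iK_{1/3},\pi I_{1/3})+\eta b_1(-iK_{2/3},-\pi I_{-2/3})\big].
\]
Up to the negligible factor $e^{-\lambda^\sharp}$, we have $e^{G_2}=-i3^{2/3}\sqrt{\eta/2}\,e^{\Omega_2}/g_1$ and $e^{G_3}=3^{2/3}\sqrt{\eta/2}\,e^{\Omega_3}/g_1$. These relations define $g_1$.

Now use the large-argument Bessel asymptotics, together with the continuation identity above in the lens over $\R_-$. For $\delta\le|\zeta|\le4\delta$, they give on branches $2$ and $3$
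\[
F/g_1=b_0\pm\eta b_1+O\big(\tau^{-1}(1+|b_0|+|b_1|)\big).
\]
By \eqref{norm} and the maximum principle, $b_0$ and $b_1$ are uniformly bounded. This proves the first formula, with $\sum\beta_j\eta^j=b_0+\eta b_1$.

\emph{Step 3: branch $1$.} Up to an exponentially small error, $F=g_2f$, where
\[
g_2=\Big(\frac{1-\sigma}3\Big)^{5/6}(-1-\sigma)^{1/2},\qquad f=3^{5/6}\Lambda\,\psi^0_1\,e^{-\Omega_1-3\tau}.
\]
The function $f$ is bounded at $0$ and real on $\R_-$. On $\R_+$ we have $\psi^0_1-\overline{\psi^0_1}=-\psi^0_2$. So the reflected function has the jump $i\kappa$ there, where
\[
\kappa=3^{3/2}\Lambda\sqrt{\eta Z/\pi}\;e^{O(\tau\zeta)}\sum_j\beta_j\eta^jK_{\epsilon_j}(Z).
\]
Hence $f=H+\frac1{2\pi}\int_0^{3\delta}\frac{\kappa(s)}{s-\zeta}ds$ with $H$ holomorphic. Expand the kernel in powers of $s/\zeta$, and put $\alpha_i=-\frac1{2\pi}\int_0^{3\delta}s^i\kappa\,ds$. On $[\delta/2,3\delta]$, both $\kappa$ and $\kappa'$ are exponentially small. So the remainder after the term $i=C_0$ is $O(\Lambda\tau^{-2C_0-2})=O(\tau^{-1})$.

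Finally, substitute $s=3(Z/4\tau)^2(1+O(s))$ in the integral for $\alpha_i$. The factor $e^{O(\tau s)}$ tends to $1$ for fixed $Z$ and is at most $e^{Z/2}$ for small $\delta$. Dominated convergence gives \eqref{moments}.
\end{proof}

The moments can be computed. We have $-Z\partial_Z(Z^jK_{\epsilon_j})=Z^{j+1}K_{\epsilon_{j+1}}+(\epsilon_j-j)Z^jK_{\epsilon_j}$. Integration by parts gives $\mathfrak m_{i,j+1}=(2i+3+j-\epsilon_j)\mathfrak m_{ij}$. So $\mathfrak m_{ij}/\mathfrak m_{i0}$ is a monic polynomial of degree $j$ in $2i$. Also, $\mathfrak m_{i0}=2^{2i+1}\Gamma(i+\frac43)\Gamma(i+\frac53)$. By Vandermonde's formula, all leading principal minors of $(\mathfrak m_{ij})$ are positive. With Gauss's multiplication formula we get
\begin{equation}\label{H}
\mathfrak h_J:=\frac{\det(\mathfrak m_{ij})_{i,j\le J}}{\det(\mathfrak m_{ij})_{i,j<J}}=2^JJ!\,\mathfrak m_{J0}=2^{3J+2}\,3^{-3J-5/2}\,\pi\,(3J+2)! .
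\end{equation}

\subsection{Long-time asymptotics}
Join $F$ to the two local expressions of Lemma~\ref{lem:or} by a cutoff in $\delta\le|\zeta|\le2\delta$. The result has a pole of order at most $C_0+1$ at $\sigma=-2$, and it satisfies \eqref{dbarF} everywhere else. Subtracting the Cauchy transform of its $\dbar$-derivative leaves a rational function. The difference is $O(1/\tau)$, both uniformly and in the first coefficients at infinity.

These rational functions lie in a fixed finite-dimensional space. By \eqref{norm}, a subsequence converges to some $F_\infty\ne0$. The coefficients $\alpha_i,\beta_j$ converge to the corresponding coefficients $\alpha_i^\infty,\beta_j^\infty$ of $F_\infty$.

Put $\hat\beta_j=(4\tau)^{J-j}\beta_j$ and $\hat\Lambda=\Lambda(4\tau)^{-3J-5/2}\asymp E_J$. Then \eqref{moments} reads
\[
\sum_{j\le J}(\mathfrak m_{ij}+o(1))\hat\beta_j+O(\tau^{-1})=-\pi^{3/2}3^{-i-5/2}(4\tau)^{2(i-J)}\frac{\alpha_i}{\hat\Lambda}.
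\]
We draw three conclusions.
\begin{itemize}
\item For $i<J$ the right side is $O(\tau^{-1/2})$. Since $\hat\beta_J=\beta_J$ is bounded, all the $\hat\beta_j$ are bounded. Hence $\beta_j^\infty=0$ for $j<J$.
\item For $i>J$ we then get $\alpha_i=O(\hat\Lambda\tau^{-2})\to0$.
\item Eliminating $\hat\beta_0,\dots,\hat\beta_{J-1}$ from the equation with $i=J$ gives $\alpha_J=-\pi^{-3/2}3^{J+5/2}\hat\Lambda(\mathfrak h_J\beta_J+o(1))$.
\end{itemize}
The first two show that
\[
F_\infty=\frac{(\sigma-1)^J\,\mathfrak p(\sigma)}{(\sigma+2)^{J+1}}
\]
for a polynomial $\mathfrak p$ of degree at most $2$. Thus $\alpha_J^\infty=9^{J+1}(-3)^J\mathfrak p(-2)$ and $\beta_J^\infty=(-1)^J3^{-J-1}\mathfrak p(1)$. By \eqref{H} and \eqref{Lam}, $3^{-3J-1/2}\pi^{-3/2}\mathfrak h_J\hat\Lambda=E_J$. So the third conclusion becomes
\begin{equation}\label{node}
\mathfrak p(-2)+E\,\mathfrak p(1)=0,
\end{equation}
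which means $\mathfrak p(1)=0$ if $E=\infty$. No nonzero constant satisfies \eqref{node}.

Apply this first to $\psi^{(0)}$. Then $F_\infty$ is finite at infinity, so $\mathfrak p$ is a nonzero multiple of $\sigma-\sigma_*$, where $\sigma_*=(E-2)/(E+1)$.

Apply it next to the combination of $\psi^{(1)}$ and $\psi^{(0)}$ for which $F$ has no constant term at $\sigma=\infty$. Then $\mathfrak p$ cannot have degree $1$, so it has degree $2$. By \eqref{node}, it is a nonzero multiple of $(\sigma-1)(\sigma+2)$ plus a multiple of $\sigma-\sigma_*$.

Hence the coefficient of $1/z$ in \eqref{rec} converges to that in
\[
\frac{(\sigma-1)(\sigma+2)}{\sigma-\sigma_*}=z+{\rm const}+\frac{1+(\sigma_*-1)(\sigma_*+2)}z+O(z^{-2}).
\]
Since $(\sigma_*-1)(\sigma_*+2)=-9E/(1+E)^2$, this proves \eqref{goal} and Theorem~\ref{main}(ii). \qed

\subsection{Matching the regions}
The following two comparisons are not used in the proofs. They give independent checks of the phase in Theorem~\ref{main}(iii).

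As $h\to0$, we have $\Pi_1\approx\ln(27/h)$ and $n\approx2\tau h/9$. So \eqref{mod} gives $\Lambda\approx(6e\tau/n)^{3n}$. The crests of the wave lie at
\[
n\approx j+\frac56-\frac{2\ln27}{9\ln(27/h)},\qquad j\in\mathbb Z .
\]
This is the condition $E_j=1$, with $(3j+2)!$ replaced by its Stirling approximation.

As $h\to1$, we have $\Pi_2\approx3^{-1/2}\ln(27/m^2)$ and $m^2\approx3\sqrt3\,\nu/(2\tau)$. For $\tau\gg\nu^2\ln\tau$, the formula becomes
\[
u\approx-\frac{3^{5/4}k_0\sqrt\nu}{\sqrt{2t}}\cos\Big(\sqrt3\,\tau-\nu\ln\frac{6\sqrt3\,e\tau}\nu-\frac{2\pi}9\Big).
\]
This is the limit $k_0\to0$ of the dispersive formula of \cite{CLW}. To see it, use $\arg r_1(0)=2\pi/3$, Stirling's formula for $\Gamma(i\nu)$, and $\frac2\pi\int_1^\infty\ln\big|\frac{s-1}{s-\omega}\big|\frac{ds}s=-\frac{4\pi}9$.

\appendix
\section{The self-similar model problem}

For real $y$ define
\begin{equation}\label{varphi}
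\varphi(y,z)=\frac{e^{y^2/4}}{i\sqrt\pi}\int\Big(\frac sz\Big)^{-4/3}\exp\Big(ys+\frac{s^2}3+\frac{2z^3}{3s}\Big)ds,
\end{equation}
with the principal branch of the power. For $z\in D_1\cup D_3$, the path is the vertical line through $z$, oriented upwards. For $z\in D_2$, it is the ray from $0$ through $z$. Let $\mathcal P$, $V_0$ and $\hat{\mathcal P}=\mathcal P\mathcal M_0$ be as in Section~\ref{sec:par}.

\begin{lemma}\label{lem:model}
We have $\overline{\mathcal P}=\mathcal PV_0$ on $\R$, and $\det\mathcal P$ is a nonzero constant times $\zeta$. The following estimates hold locally uniformly in $y$. For $|z|\le2$,
\begin{equation}\label{P0}
\mathcal P\diag(z^{-4/3},z^{-1/3},z^{-4/3})\ \text{ and its inverse are bounded.}
\end{equation}
As $z\to\infty$ in $\bar D_1$, the entries in the first row of $\hat{\mathcal P}$ have the asymptotic expansion
\begin{equation}\label{phiinf}
e^{yz+z^2}\Big(1+\frac1z\Big(\frac{y^3}{12}+\frac y6\Big)+\cdots\Big),
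\end{equation}
with $z$ replaced by $\omega^jz$ in column $j$. The other rows have the expansions obtained by differentiating in $y$.
\end{lemma}

\begin{proof}
\emph{Behavior at infinity.} The exponent in \eqref{varphi} is
\[
yz+z^2+y(s-z)+\tfrac13(s-z)^2(1+2z/s).
\]
On the vertical line, $\Re(1+2z/s)\ge2-|z|/|\Re z|$, which is positive when $|\arg(\pm z)|<\pi/3$. On the ray, the last term is $z^2$ times a nonnegative function, and $\Re z^2<0$ for $\pi/4<\arg z<3\pi/4$. So Laplace's method applies in closed subsectors of these ranges, and it gives the same series in each. With $s=z+i\eta$, the coefficient of $1/z$ is
\[
\frac{e^{y^2/4}}{\sqrt\pi}\int_\R e^{iy\eta-\eta^2}\Big(-\frac{4i}3\eta+\frac{2i}3\eta^3\Big)d\eta=\frac{y^3}{12}+\frac y6 .
\]

\emph{The jumps.} Let $|\arg z-\pi/3|<\pi/12$. The vertical line can be deformed into the incoming ray through $\omega^2z$ followed by the outgoing ray through $z$. Indeed, $\Re(z^3/s)<0$ between these rays, and $\Re s^2<0$ between each ray and the imaginary axis. On the incoming ray we have
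\[
(s/z)^{-4/3}=\varkappa\,(s/\omega^2z)^{-4/3},
\]
so that ray contributes $\varkappa\varphi_2$. Hence $\varphi_3-\varkappa\varphi_2$ is the analytic continuation of $\varphi|_{D_2}$ to the point $z$.

In the same way, for $|\arg z|<\pi/12$, the function $\varphi_1-\bar\varkappa\varphi_2$ is the continuation of $\varphi|_{D_2}$ to the point $\omega z$. Since $\varphi$ is real on $\R$, these identities give $\overline{\mathcal P}=\mathcal PV_0$. They also give \eqref{phiinf} where $\chi_\pm=1$. Where $0<\chi_\pm<1$, the term subtracted in $\hat{\mathcal P}$ is relatively exponentially small, so \eqref{phiinf} holds there too.

\emph{Behavior at the origin.} Moving the vertical lines to $\Re s=\pm1$ shows that columns $1$ and $3$ of $\mathcal P$ are $z^{4/3}$ times entire functions of $\zeta$. Parametrizing the ray by $r=|s/z|$, we bound column $2$ by
\[
C|z|\int_0^\infty r^{-4/3}e^{-c|z|^2(r^2+1/r)}\,dr\le C|z|^{1/3}.
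\]
Thus $\det\mathcal P=O(\zeta)$ at the origin. Since $\det V_0=-1$, the function $\det\mathcal P/(i\zeta)$ is real on $\R$ and extends to an entire function. By \eqref{phiinf} and $\det\mathcal M_0=1$, it has a nonzero limit at infinity that does not depend on $y$. It is therefore constant, and \eqref{P0} follows.
\end{proof}

\end{document}
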